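# A short proof of the free Itô formula, valid for all C² functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikitopoulos proved an Itô formula for $f(m)$, where $m$ is a self-adjoint free Itô process and $f$ belongs to the class $NC^2(\mathbb R)$ of noncommutative $C^2$ functions. We give a short proof from the Itô isometry, the resolvent identity and the Weierstrass theorem. It uses no Itô product rule, no differentiability theorem for operator functions and no theorem on multiple operator integrals. It also proves more: the formula holds for every $f\in C^2(\mathbb R)$, with the time integral taken in noncommutative $L^2$.

## 1. Introduction

Let $dm=\sum_{i=1}^n u_i\#dx_i+k\,dt$ be a self-adjoint free Itô process. The functional free Itô formula reads

$$
df(m)=\partial f(m)\#dm+\frac12\sum_{i=1}^n\Delta_{u_i}f(m)\,dt .
$$

### Previous results

- Biane and Speicher [1, Proposition 4.3.4] proved the formula for $n=1$, when $f$ is the Fourier transform of a measure with finite second moment.
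- Nikitopoulos [7, Theorem 4.3.4] proved it for all $n$ and all $f\in NC^2(\mathbb R)$. His proof computes quadratic covariations to obtain a product rule, establishes a Leibniz rule for $\Delta$, and reaches polynomials by induction. It then passes to the limit using multiple operator integrals. The class $NC^2(\mathbb R)$ is strictly smaller than $C^2(\mathbb R)$ [8, Theorem 4.4.1]. For general $C^2$ functions he proved the traced formula [7, Theorem 3.5.3].
- Schlüchtermann and Wibmer [9, §4] outlined a derivation for smoother $f$. Its inputs are the product rule and Taylor's theorem for operator functions.
- Jekel, Kemp and Nikitopoulos [5] proved an Itô formula for a much wider class of integrators. Their route to the formula above goes through a general construction of quadratic covariation and the differentiability theory of $NC^2$ functions.

### What is new

The proof below rests on two observations.

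1. **The stochastic argument is needed only for the resolvent.** There the second-order expansion is an algebraic identity, and the Itô isometry handles its quadratic term. Comparing coefficients gives all polynomials at once. This replaces the product rule, the Leibniz rule for $\Delta$ and the induction.
2. **The correction term is a continuous function of three commuting self-adjoint operators, applied to a vector.** Its $L^2$ norm is therefore controlled by $\sup|f''|$, and ordinary Weierstrass approximation finishes the proof. This replaces the theory of multiple operator integrals.

The result is Theorem 1, which holds for all $f\in C^2(\mathbb R)$. To my knowledge, the untraced formula is new in this generality. Its whole proof is in Section 3. Section 4 matches notation and recovers the statements of [7] in full, including operator-norm integrability, the circular case and the traced formula.

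Several ingredients are borrowed. The partition argument is the classical one for Itô's formula. The resolvent formula is known as a *consequence* of the Biane–Speicher calculus; see Dabrowski [3], Kargin [6] and Izumi–Ueda [4]. Writing the correction term through $uu^{\mathrm{flip}}$ comes from [7]. Functional calculus of left and right multiplications is the Birman–Solomyak approach to double operator integrals [2].

Apart from textbook facts, we use only the norm inequality (1), which is needed to define free Itô processes and is also assumed in [7]. The appendix proves it for completeness.

## 2. Setting and statement

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$ and an increasing family $(\mathcal A_t)_{t\ge0}$ of von Neumann subalgebras. Let $(x_1,\dots,x_n)$ be a semicircular Brownian motion. This means that $x_i(t)=x_i(t)^*\in\mathcal A_t$ and $x_i(0)=0$, and that for $s<t$ the increments $x_i(t)-x_i(s)$ are centred semicircular of variance $t-s$, free from each other and jointly free from $\mathcal A_s$.

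Put $\mathcal B=\mathcal A\bar\otimes\mathcal A^{\mathrm{op}}$, with product $(a\otimes b)(c\otimes d)=ac\otimes db$ and trace $\tilde\tau=\tau\otimes\tau$. Let $\mathcal B_t$ be the norm closure of the algebraic tensor product $\mathcal A_t\otimes\mathcal A_t^{\mathrm{op}}$. We write $\|\cdot\|$ for operator norms and $\|\cdot\|_2$ for the norms of $L^2(\mathcal A)$ and $L^2(\mathcal B)$.

The flip $(a\otimes b)^{\mathrm{fl}}=b\otimes a$ extends to a trace-preserving $*$-anti-automorphism of $\mathcal B$. Set $y^\star=(y^*)^{\mathrm{fl}}$. The partial trace $E=\mathrm{id}\otimes\tau:\mathcal B\to\mathcal A$ is contractive for both norms and satisfies

$$
\tau(E[y])=\tilde\tau(y),\qquad E[(a\otimes1)\,y\,(b\otimes1)]=a\,E[y]\,b .
$$

### Stochastic integrals

A *simple biprocess* is a finite sum of terms $1_{[s,t)}\,a\otimes b$ with $a,b\in\mathcal A_s$. The integral of such a term against $x_i$ is $a(x_i(t)-x_i(s))b$. Let $\Lambda^2$ be the closure of the simple biprocesses in $L^2_{\mathrm{loc}}(\mathbb R_+;\mathcal B)$. The integral is defined on $\Lambda^2$ by continuity, using the inequality [1, Theorem 3.2.1]

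$$
\Big\|\int_s^t u\#dx_i\Big\|\le C\Big(\int_s^t\|u\|^2\,dr\Big)^{1/2},\tag{1}
$$

where $C$ is an absolute constant.

The following properties pass from simple biprocesses to $\Lambda^2$. The integral in (1) lies in $\mathcal A_t$, has trace zero, and has adjoint $\int_s^t u^\star\#dx_i$. Also

$$
a\Big(\int_s^t u\#dx_i\Big)b=\int_s^t\big((a\otimes b)u\big)\#dx_i\qquad(a,b\in\mathcal A_s).\tag{2}
$$

If $h$ is norm continuous with $h(t)\in\mathcal B_t$, then $h$ is a locally uniform limit of simple biprocesses. Hence $hu\in\Lambda^2$ whenever $u\in\Lambda^2$.

A *free Itô process* is a process

$$
m(t)=m(0)+\sum_{i=1}^n\int_0^t u_i\#dx_i+\int_0^t k\,dr ,\tag{3}
$$

where $m(0)\in\mathcal A_0$, $u_i\in\Lambda^2$, and $k:\mathbb R_+\to\mathcal A$ is adapted and locally Bochner integrable. Such a process is adapted and norm continuous. Put

$$
w=\sum_{i=1}^n u_iu_i^{\mathrm{fl}}\in L^1_{\mathrm{loc}}(\mathbb R_+;\mathcal B).
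$$

Then $w(t)\in\mathcal B_t$ for almost every $t$.

### The coefficients

The divided differences of a complex-valued $f\in C^2(\mathbb R)$ are the continuous functions

$$
f^{[1]}(\lambda_1,\lambda_2)=\int_0^1 f'\big(\theta\lambda_1+(1-\theta)\lambda_2\big)\,d\theta,
$$

$$
f^{[2]}(\lambda_1,\lambda_2,\lambda_3)=\int_0^1\!\!\int_0^{1-\theta_1}f''\big(\theta_1\lambda_1+\theta_2\lambda_2+(1-\theta_1-\theta_2)\lambda_3\big)\,d\theta_2\,d\theta_1 .
$$

For $f(\lambda)=\lambda^d$ they are

$$
f^{[1]}=\sum_{\alpha+\beta=d-1}\lambda_1^\alpha\lambda_2^\beta,\qquad
f^{[2]}=\sum_{\alpha+\beta+\gamma=d-2}\lambda_1^\alpha\lambda_2^\beta\lambda_3^\gamma .\tag{4}
$$

Let $L$ and $R$ denote left and right multiplication on $L^2(\mathcal A)$ or $L^2(\mathcal B)$. For $a=a^*\in\mathcal A$, $b\in\mathcal A$ and $y\in\mathcal B$, define

$$
\begin{aligned}
\partial f(a)&=f^{[1]}(a\otimes1,\,1\otimes a)&&\in\mathcal B,\\
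D_f(a)b&=f^{[1]}(L_a,R_a)\,b&&\in L^2(\mathcal A),\\
H_f(a)y&=E\big[f^{[2]}(L_{a\otimes1},R_{1\otimes a},R_{a\otimes1})\,y\big]&&\in L^2(\mathcal A).
\end{aligned}
$$

Each line uses the continuous functional calculus of commuting self-adjoint operators. In the last line, the two right multiplications commute because $1\otimes a$ and $a\otimes1$ do. If $f$ is a polynomial, the definitions make sense for every $a\in\mathcal A$.

Write $|f|_\rho=\max_{0\le j\le2}\sup_{[-\rho,\rho]}|f^{(j)}|$. For self-adjoint $a$ with $\|a\|\le\rho$, the spectral theorem gives

$$
\|\partial f(a)\|\le|f|_\rho,\qquad \|D_f(a)b\|_2\le|f|_\rho\|b\|,\qquad \|H_f(a)y\|_2\le|f|_\rho\|y\|.\tag{5}
$$

**Theorem 1.** *Let $m$ be a free Itô process as in (3). Suppose either that $f$ is a polynomial, or that $m=m^*$ and $f\in C^2(\mathbb R)$. Then for every $T>0$,*

$$
f(m(T))-f(m(0))=\sum_{i=1}^n\int_0^T\big(\partial f(m)\,u_i\big)\#dx_i+\int_0^T\big(D_f(m)k+H_f(m)w\big)\,dt .\tag{6}
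$$

*Here $\partial f(m)u_i\in\Lambda^2$, and the last integral is a Bochner integral in $L^2(\mathcal A)$.*

## 3. The proof

We begin with the Itô isometry of [1], in bilinear form.

**Lemma 2.** *Let $M=\sum_i\int_s^t u_i\#dx_i$ and $M'=\sum_i\int_s^t v_i\#dx_i$, with $u_i,v_i\in\Lambda^2$. For $a,b\in\mathcal A_s$,*

$$
\tau(aMbM')=\sum_i\int_s^t\tilde\tau\big(u_iv_i^{\mathrm{fl}}(a\otimes b)\big)\,dr .
$$

*Proof.* Both sides are bilinear and continuous in the two families of biprocesses. So we may assume that the only nonzero ones are single simple terms $u_i=1_I\,a_1\otimes b_1$ and $v_j=1_J\,a_2\otimes b_2$, where the intervals $I,J\subset[s,t)$ are equal or disjoint.

Let $\xi$ be the increment of $x_i$ over $I$, and $\eta$ that of $x_j$ over $J$. With $c=b_2aa_1$ and $d=b_1ba_2$, the claim becomes

$$
\tau(c\,\xi\,d\,\eta)=\delta_{ij}\,|I\cap J|\,\tau(c)\tau(d).
$$

If $(i,I)\ne(j,J)$, consider the later increment, or either one if $I=J$. It is centred and free from the algebra generated by the other three factors, so both sides vanish. Otherwise $\xi=\eta$ is centred and free from $\{c,d\}$. Then $\tau(c\xi d\xi)=\tau(c)\tau(d)\tau(\xi^2)$, and $\tau(\xi^2)=|I|$. ∎

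*Proof of Theorem 1.* Fix $\rho>\max_{t\le T}\|m(t)\|$, and put $\Gamma_t(b)=E[w(t)(1\otimes b)]$. Then $\|\Gamma_t(b)\|\le\|w(t)\|\|b\|$ and $\tau(a\Gamma_t(b))=\tilde\tau(w(t)(a\otimes b))$.

**Step 1: resolvents.** Let $|z|\ge\rho+1$. The process $g(t)=(z-m(t))^{-1}$ is adapted and continuous on $[0,T]$, and $\|g\|\le1$. We claim that

$$
g(T)-g(0)=\Phi(g),\quad\text{where}\quad
\Phi(h)=\sum_i\int_0^T\big((h\otimes h)u_i\big)\#dx_i+\int_0^T h\big(k+\Gamma_t(h)\big)h\,dt .\tag{7}
$$

Divide $[0,T)$ into $N$ intervals $I_j=[t_j,t_{j+1})$ over which $1+\|k\|+\sum_i\|u_i\|^2$ has equal integrals. Their lengths are $O(N^{-1})$. Write

$$
g_j=g(t_j),\qquad \delta_j=m(t_{j+1})-m(t_j)=M_j+K_j,\qquad K_j=\int_{I_j}k\,dt .
$$

By (1), in operator norm and uniformly in $j$,

$$
M_j=O(N^{-1/2}),\qquad K_j=O(N^{-1}).\tag{8}
$$

Iterating the resolvent identity $g_{j+1}=g_j+g_j\delta_jg_{j+1}$ gives

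$$
\begin{aligned}
g_{j+1}-g_j&=g_j\delta_jg_j+(g_j\delta_j)^2g_j+(g_j\delta_j)^3g_{j+1}\\
&=g_j\big(\delta_j+M_jg_jM_j\big)g_j+O(N^{-3/2}).
\end{aligned}
$$

Sum over $j$ and use (2). With $g^{(N)}=\sum_j1_{I_j}g_j$, we obtain

$$
g(T)-g(0)=\Phi(g^{(N)})+\sum_jZ_j+O(N^{-1/2}),\qquad
Z_j=g_j\Big(M_jg_jM_j-\int_{I_j}\Gamma_t(g_j)\,dt\Big)g_j .\tag{9}
$$

Now $Z_j\in\mathcal A_{t_{j+1}}$ and $\|Z_j\|=O(N^{-1})$. Lemma 2, with $(g_jag_j,\,g_j)$ in place of $(a,b)$, shows that $\tau(aZ_j)=0$ for all $a\in\mathcal A_{t_j}$. The $Z_j$ are therefore orthogonal in $L^2(\mathcal A)$, and

$$
\Big\|\sum_jZ_j\Big\|_2^2=\sum_j\|Z_j\|_2^2=O(N^{-1}).
$$

Finally, $g^{(N)}\to g$ uniformly on $[0,T)$, so $\Phi(g^{(N)})\to\Phi(g)$ by (1). Letting $N\to\infty$ in (9) proves (7).

**Step 2: polynomials.** The series $g=\sum_{d\ge0}z^{-d-1}m^d$ converges absolutely in the supremum norm on $[0,T]$. Insert it in (7) and compare coefficients of $z^{-d-1}$:

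$$
\begin{aligned}
m(T)^d-m(0)^d={}&\sum_{\alpha+\beta=d-1}\Big(\sum_i\int_0^T\big((m^\alpha\otimes m^\beta)u_i\big)\#dx_i+\int_0^Tm^\alpha k\,m^\beta\,dt\Big)\\
&+\sum_{\alpha+\beta+\gamma=d-2}\int_0^Tm^\alpha\,\Gamma_t(m^\beta)\,m^\gamma\,dt .
\end{aligned}
$$

The last integrand equals $E[(m^\alpha\otimes1)\,w\,(1\otimes m^\beta)(m^\gamma\otimes1)]$. By (4), this identity is (6) for $f(\lambda)=\lambda^d$. Linearity gives all polynomials.

**Step 3: $C^2$ functions.** Let $m=m^*$ and $f\in C^2(\mathbb R)$. Approximating $f''$ uniformly and integrating twice, choose polynomials $p_l$ with $|f-p_l|_\rho\to0$.

By the spectral theorem and (5), $p_l(m)\to f(m)$ and $\partial p_l(m)\to\partial f(m)$ in norm, uniformly on $[0,T]$. Hence $\partial f(m)$ is continuous and adapted, and the stochastic integrals in (6) converge by (1).

Also by (5), the last integrands in (6) for $p_l$ and for $f$ differ in $L^2(\mathcal A)$ by at most $|f-p_l|_\rho(\|k\|+\|w\|)$. So the integrand for $f$ is Bochner integrable, and the time integrals converge. This proves (6). ∎

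**Remark.** When $m=m^*$, it suffices that $f$ be $C^2$ near the compact set $\bigcup_{t\le T}\sigma(m(t))$. Multiplying $f$ by a smooth cutoff equal to $1$ near that set changes no term of (6).

## 4. The statements of Nikitopoulos

### The formula for $NC^2$ functions

We recall the definitions needed to read [7]. An *integral projective decomposition* of a function $\varphi$ on $[-\rho,\rho]^q$ is a representation

$$
\varphi(\lambda_1,\dots,\lambda_q)=\int_\Omega\prod_{j=1}^q\varphi_j(\lambda_j,\omega)\,\nu(d\omega),\qquad
\int_\Omega\prod_{j=1}^q\sup|\varphi_j(\cdot,\omega)|\,\nu(d\omega)<\infty .
$$

Here $\nu$ is $\sigma$-finite, and each $\varphi_j$ is jointly measurable and bounded in its first variable. Let $\|\varphi\|_{\pi,\rho}$ be the infimum of the second integral over all decompositions. A function $f\in C^2(\mathbb R)$ belongs to $NC^2(\mathbb R)$ if there are polynomials $p_l$ with $\|(f-p_l)^{[j]}\|_{\pi,\rho}\to0$ for $j=0,1,2$ and all $\rho$, where $f^{[0]}=f$.

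For such an $f$ and $a=a^*$ with $\|a\|\le\rho$, take a decomposition of $f^{[2]}$ and form the weak operator integral

$$
\mathcal I_f(a)y=\int_\Omega\varphi_1(a\otimes1,\omega)\;y\;\varphi_2(1\otimes a,\omega)\,\varphi_3(a\otimes1,\omega)\,\nu(d\omega)\in\mathcal B .\tag{10}
$$

In [7] this is written $(I^{a\otimes1,1\otimes a,a\otimes1}f^{[2]})[y,1\otimes1]$. The duality definition of the correction term there says exactly that

$$
\Delta_{u,v}f(a)=E\big[\mathcal I_f(a)(uv^{\mathrm{fl}}+vu^{\mathrm{fl}})\big],\qquad \Delta_u=\Delta_{u,u}.
$$

Finally, the operation $(a\otimes c)\#b=abc$ extends continuously to the projective tensor product $\mathcal A\hat\otimes_\pi\mathcal A^{\mathrm{op}}\subset\mathcal B$. The differential $\partial f(m)\#dm$ stands for $\sum_i(\partial f(m)u_i)\#dx_i+\partial f(m)\#k\,dt$.

**Corollary 3** ([7, Theorem 4.3.4]). *Let $f\in NC^2(\mathbb R)$.*

*(i) If $m=m^*$ satisfies (3), then*

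$$
df(m)=\partial f(m)\#dm+\frac12\sum_i\Delta_{u_i}f(m)\,dt .
$$

*(ii) Let $(c_1,\dots,c_n)$ be a circular Brownian motion. If $m=m^*$ is a free Itô process with $dm=\sum_i(u_i\#dc_i+v_i\#dc_i^*)+k\,dt$, where $u_i,v_i\in\Lambda^2$, then*

$$
df(m)=\partial f(m)\#dm+\sum_i\Delta_{u_i,u_i^\star}f(m)\,dt .
$$

*All time integrals are Bochner integrals for the operator norm.*

*Proof.* For (i), we identify the two time integrands in (6).

*The drift term.* When considering $\|a\|\le\rho$, we may replace $f$ by a compactly supported $C^2$ function and write $f(\lambda)=\int e^{\mathrm i\xi\lambda}\hat f(\xi)\,d\xi$. By Plancherel, $(1+\xi^2)\hat f\in L^2$, so $(1+|\xi|)\hat f\in L^1$. Therefore

$$
f^{[1]}(\lambda_1,\lambda_2)=\int_{\mathbb R}\int_0^1\mathrm i\xi\hat f(\xi)\,e^{\mathrm i\theta\xi\lambda_1}e^{\mathrm i(1-\theta)\xi\lambda_2}\,d\theta\,d\xi .
$$

Substituting $(a\otimes1,1\otimes a)$ exhibits $\partial f(a)$ as a Bochner integral in $\mathcal A\hat\otimes_\pi\mathcal A^{\mathrm{op}}$. It is continuous in $a$ by dominated convergence. Substituting $(L_a,R_a)$ gives $D_f(a)b=\partial f(a)\#b$. Thus $D_f(m)k=\partial f(m)\#k$, and this is locally Bochner integrable in $\mathcal A$.

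*The correction term.* Let $P$ be the joint spectral measure of $(L_{a\otimes1},R_{1\otimes a},R_{a\otimes1})$, and let $y,y'\in\mathcal B$. The maps $L$ and $R$ are normal, so they commute with the Borel functional calculus. Fubini's theorem for the complex measure $\langle P(\cdot)y,y'\rangle$ gives

$$
\begin{aligned}
\int f^{[2]}\,d\langle Py,y'\rangle
&=\int_\Omega\big\langle\varphi_1(a\otimes1,\omega)\,y\,\varphi_2(1\otimes a,\omega)\varphi_3(a\otimes1,\omega),\,y'\big\rangle\,\nu(d\omega)\\
&=\langle\mathcal I_f(a)y,y'\rangle .
\end{aligned}
$$

The last equality holds because the integrand in (10) has an integrable norm bound, so the integral commutes with normal functionals. In particular, (10) does not depend on the decomposition. We conclude that

$$
H_f(a)y=E[\mathcal I_f(a)y],\qquad \|H_f(a)y\|\le\|f^{[2]}\|_{\pi,\rho}\,\|y\| .\tag{11}
$$

Hence $H_f(m)w=\frac12\sum_i\Delta_{u_i}f(m)$. Apply the bound in (11) to $f-p_l$, with $p_l$ as in the definition of $NC^2(\mathbb R)$. It shows that $H_{p_l}(m)w\to H_f(m)w$ pointwise in norm and in $L^1_{\mathrm{loc}}(\mathbb R_+;\mathcal A)$.

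Since $\mathcal A\to L^2(\mathcal A)$ is a continuous injection, (6) is now exactly (i).

*The circular case.* Write $c_i=(x_i+\mathrm i x_i')/\sqrt2$, where $(x_i,x_i')_{i\le n}$ is a $2n$-dimensional semicircular Brownian motion. The coefficients of $dx_i$ and $dx_i'$ in $dm$ are

$$
(u_i+v_i)/\sqrt2\qquad\text{and}\qquad \mathrm i(u_i-v_i)/\sqrt2 .\tag{12}
$$

So $w=\sum_i(u_iv_i^{\mathrm{fl}}+v_iu_i^{\mathrm{fl}})$, and the correction term is $\sum_i\Delta_{u_i,v_i}f(m)$.

It remains to check that $v_i=u_i^\star$ almost everywhere. If a process of the form (3) vanishes identically, then $M_j=-K_j$ in Step 1. Lemma 2 and (8) then give, for its coefficients,

$$
\sum_i\int_0^T\|u_i\|_2^2\,dt=\sum_j\tau(M_jM_j^*)=\sum_j\|K_j\|_2^2=O(N^{-1}),
$$

so these coefficients vanish almost everywhere. Applying this to $m-m^*$ shows that both coefficients in (12) are fixed by $\star$. As $\star$ is conjugate-linear, this means $v_i=u_i^\star$. ∎

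### The traced formula

**Corollary 4** ([7, Theorem 3.5.3]). *Let $m$ satisfy (3). Suppose either that $f$ is a polynomial, or that $m=m^*$ and $f$ is $C^2$ near $\bigcup_{t\le T}\sigma(m(t))$. Then*

$$
\tau(f(m(T)))-\tau(f(m(0)))=\int_0^T\Big(\tau\big(f'(m)k\big)+\tfrac12\,\tilde\tau\big(w\,\partial f'(m)\big)\Big)\,dt .\tag{13}
$$

*The second summand equals $\frac12\sum_i\tilde\tau(u_i^{\mathrm{fl}}\,\partial f'(m)\,u_i)$. For a process written in circular form it equals $\sum_i\tilde\tau(v_i^{\mathrm{fl}}\,\partial f'(m)\,u_i)$.*

*Proof.* Take the trace in (6). We need

$$
\tau(D_f(m)k)=\tau(f'(m)k),\qquad \tau(H_f(m)w)=\tfrac12\tilde\tau(w\,\partial f'(m)).
$$

For self-adjoint $m$, all four expressions are continuous in $f$ for $|\cdot|_\rho$. So, after a cutoff, it suffices in every case to treat $f(\lambda)=\lambda^d$. The first identity is then traciality.

For the second, put $s_{\alpha\beta}=\tilde\tau(w(m^\alpha\otimes m^\beta))$. Since $w^{\mathrm{fl}}=w$, we have $s_{\alpha\beta}=s_{\beta\alpha}$. By (4),

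$$
\tau(H_f(m)w)=\sum_{\alpha+\beta=d-2}(\alpha+1)s_{\alpha\beta}=\frac d2\sum_{\alpha+\beta=d-2}s_{\alpha\beta}=\tfrac12\tilde\tau(w\,\partial f'(m)).
$$

The final assertions follow from the formulas for $w$, traciality, and the flip invariance of $\tilde\tau$ and $\partial f'(m)$. ∎

## Appendix. Proof of inequality (1)

This is a moment argument in the spirit of [1]. Let $u=u^\star$ be a simple biprocess, and let $m(t)=\int_0^tu\#dx_i$, which is self-adjoint.

First, (13) holds for this $m$ and polynomial $f$ *without using* (1):

- Since $\|x_i(t)-x_i(s)\|=2\sqrt{t-s}$, the process $m$ is $\frac12$-Hölder. This gives (8).
- Lemma 2 is needed only for simple biprocesses, and the stochastic integrands in (9) are simple.
- Taking the trace in (9) before letting $N\to\infty$ removes the stochastic integral. Step 2 and the computation in Corollary 4 then apply to the traced identity.

Put $\mu_p(t)=\tau(m(t)^{2p})$ and $V(t)=\int_0^t\|u\|^2\,dr$. For $f(\lambda)=\lambda^{2p}$ with $p\ge1$ and real $\lambda_1,\lambda_2$,

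$$
\tfrac12(f')^{[1]}(\lambda_1,\lambda_2)=p\sum_{\alpha+\beta=2p-2}\lambda_1^\alpha\lambda_2^\beta\le2p\sum_{\alpha+\beta=p-1}\lambda_1^{2\alpha}\lambda_2^{2\beta},
$$

because each term with odd exponents is at most the mean of its two neighbours. Here $w=uu^*$, so $0\le w\le\|u\|^2$. Thus (13) yields

$$
\mu_p(t)\le2p\int_0^t\sum_{\alpha+\beta=p-1}\mu_\alpha\mu_\beta\,dV .
$$

Induction, using the Catalan recursion $\mathrm{Cat}_p=\sum_{\alpha+\beta=p-1}\mathrm{Cat}_\alpha\mathrm{Cat}_\beta$, gives $\mu_p\le\mathrm{Cat}_p(2V)^p\le(8V)^p$. Since $\tau$ is faithful,

$$
\|m(t)\|=\lim_{p\to\infty}\mu_p(t)^{1/(2p)}\le\sqrt{8V(t)} .
$$

For a general simple $u$, apply this to $1_{[s,t)}(u+u^\star)/2$ and $1_{[s,t)}(u-u^\star)/(2\mathrm i)$. This proves (1) with $C=4\sqrt2$. Biane and Speicher obtain $2\sqrt2$; the value plays no role here. ∎
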